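\documentclass[10pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\0}{{\mathbf 0}}
\newcommand{\ob}{\mathring B}
\newcommand{\Hess}{\operatorname{Hess}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ques}[thm]{Question}

\title{Real Milnor Fibrations on Balls and Spheres,\\ and the Sharp \L ojasiewicz Exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Massey proved that a real analytic map which satisfies the strong \L ojasiewicz inequality has a Milnor fibration inside a ball, and asked whether it also has one on the sphere. We obtain the fibration inside the ball from a weaker inequality, which does not imply Thom's condition. We then show that, for a map of multiplicity $m$, the fibration on the sphere exists, and is equivalent to the one inside the ball, whenever the exponent is at most $m/(m+1)$. This bound is sharp for every $m\geq 2$ and every codomain of dimension at least two.
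\end{abstract}

\section{Introduction}\label{sec:intro}

A holomorphic function germ has two Milnor fibrations, one on a small sphere and one inside a small ball, and they are equivalent \cite{milnor}. For a real analytic map, either one may fail to exist. We begin by saying what they are.

Throughout, $G=(g_1,\dots,g_k):(\R^n,\0)\to(\R^k,\0)$ is a non-constant real analytic germ, $k\geq2$, and $X:=G^{-1}(\0)$. The {\it multiplicity} $m$ of $G$ is the least degree which occurs in its Taylor series. We write $S_\epsilon$, $B_\epsilon$ and $\ob_\epsilon$ for the sphere, closed ball and open ball of radius $\epsilon$ about the origin. For $0<\delta\ll\epsilon\ll1$, consider the following restrictions of $\Phi:=G/|G|$:
$$
\Phi:\ob_\epsilon\cap G^{-1}(S_\delta)\to S^{k-1}\qquad\text{and}\qquad \Phi:S_\epsilon-X\to S^{k-1}.
$$
When they are smooth, locally trivial fibrations, they are the {\it Milnor fibration inside a ball} and the {\it Milnor fibration on the sphere}. Two fibrations over $S^{k-1}$ are {\it equivalent} if some diffeomorphism of the total spaces commutes with the projections.

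Let $A=A(x)$ be the matrix with columns $\nabla g_1(x),\dots,\nabla g_k(x)$, and let $\sigma_G(x):=\min_{|a|=1}|A(x)a|$. Massey \cite{massey} calls $G$ {\it \L-analytic} at $\0$ if it satisfies the {\it strong \L ojasiewicz inequality}
$$
|G(x)|^\theta\leq c\,\sigma_G(x)
$$
near $\0$, for some $c>0$ and some {\it exponent} $\theta\in(0,1)$. His main theorem \cite[Theorem 5.7 and Corollary 5.8]{massey} states that such a map satisfies Milnor's conditions (a) and (b), which we recall in Section~\ref{sec:polar}, and so has a Milnor fibration inside a ball. The proof goes through a Thom stratification. In the last section of his paper he raises the question: {\bf does an \L-analytic map have a Milnor fibration on the sphere, equivalent to the one inside the ball?} He also asks this for the smaller class of maps of positive \L-weight \cite[Question 6.5]{massey}.

Other inequalities which yield the fibration inside a ball appear in \cite{gaffney} and \cite{chen}. For isolated critical points and $k=2$, criteria for the fibration on the sphere were given by Jacquemard \cite{jacquemard} and by Ruas and Ara\'ujo dos Santos \cite{ruas}. The condition that $\Phi$ be a submersion on small spheres is the {\it $d$-regularity} of \cite{css}; the equivalence of the two fibrations under that hypothesis is studied in \cite{art} and \cite{cm1}. The answer to Massey's question is ``yes'' for {\it simple} \L-maps, whose gradients are orthogonal and of equal length; see \cite{massey} and \cite{ar}. More recent work changes the target by a homeomorphism \cite{cm2}, or replaces the distance by another control function \cite{frm}.

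\medskip

We shall weaken Massey's hypothesis, strengthen his conclusion, and find the exact range of exponents for which the answer to his question is ``yes''.

\begin{defn}
We say that $G$ satisfies the {\bf weak \L ojasiewicz inequality with exponent $\theta\in(0,1)$} if there is a $c>0$ such that, near $\0$,
$$
|G(x)|\leq c\,\big(|x|+|G(x)|^{1-\theta}\big)\,\sigma_G(x).
$$
\end{defn}

Deleting the term $|x|$ gives the strong inequality. Near a point of $X-\{\0\}$, the weak inequality asks only that $|G|$ be bounded by a multiple of $\sigma_G$, and it does not imply that a Thom stratification exists (Example~\ref{exm:nothom}).

\medskip

\noindent{\bf Main Result}. {\it Suppose that $G$ satisfies the weak \L ojasiewicz inequality with exponent $\theta$.
\begin{enumerate}
\item Milnor's conditions (a) and (b) hold, so that the Milnor fibration inside a ball exists. For every integer $N\geq1/(1-\theta)$, it is equivalent to the restriction of $G/|G|$ to the complement of $X$ in the smooth sphere $\{|x|^{2N}+|G(x)|^2=\epsilon^{2N}\}$.
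\item If $\theta\leq m/(m+1)$, or if $G$ has positive \L-weight at $\0$, then the Milnor fibration on the round sphere exists, and is equivalent to the one inside a ball.
\end{enumerate}
The bound in Item 2 is sharp. For all $m\geq2$, $k\geq2$ and $\theta\in(m/(m+1),1)$, there is a map into $\R^k$ of multiplicity $m$ which satisfies the strong \L ojasiewicz inequality with exponent $\theta$, and for which $G/|G|$ is not even a topological locally trivial fibration on any small sphere.}

\medskip

The proofs use the inequality only where the fibers of $G$ are tangent to spheres. In Theorem~\ref{thm:converse}, we show that the resulting ``polar'' inequalities are necessary as well as sufficient: one for Milnor's conditions (a) and (b), and one for $d$-regularity in all $C^1$ coordinates on the target. Two more of Massey's questions are answered in Section~\ref{sec:comments}.

We use the curve selection lemma and \L ojasiewicz's inequality for subanalytic functions \cite{bm}, together with definable choice and cell decomposition for globally subanalytic sets \cite{dm}. We write $\alpha\lesssim\beta$ if $\alpha$ is at most a constant multiple of $\beta$.

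\section{The Radial Inequality}\label{sec:radial}

For maps $G$ and $H$ of the appropriate dimensions, the definition of $\sigma$ gives
$$
|\sigma_G-\sigma_H|\leq\|d(G-H)\|\qquad\text{and}\qquad\sigma_{G\circ H}(x)\geq\sigma_G(H(x))\,\sigma_H(x).
$$
In particular, the strong and weak inequalities, and their exponents, do not depend on coordinates.

\begin{defn}
We say that $G$ satisfies the {\bf radial inequality} if $|G(x)|\lesssim|x|\,\sigma_G(x)$ near $\0$.
\end{defn}

The radial inequality implies the weak inequality with every exponent. For a single analytic function which vanishes at $\0$ it always holds; this is the inequality of Bochnak and \L ojasiewicz \cite{bl}.

By \cite[Proposition 3.11]{massey}, $G$ has {\it positive \L-weight} at $\0$ if and only if $\|dG\|\lesssim\sigma_G$ near $\0$. The reader may take this as the definition.

\begin{prop}\label{prop:weight}
If $G$ has positive \L-weight at $\0$, then it satisfies the radial inequality.
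\end{prop}
\begin{proof}
For each $i$, we have $|g_i|\lesssim|x||\nabla g_i|\lesssim|x|\sigma_G$.
\end{proof}

\begin{exm}\label{exm:nothom}
For the familiar map $G(x,y,z)=(xy,xz)$ (see \cite{ar}), we have $\sigma_G=|x|$ and $|G|=|x|\,|(y,z)|$. Thus the radial inequality holds, while the strong one fails. There is no Thom stratification, since $X$ contains a plane and the nearby fibers are curves. More generally, if $G(x)$ satisfies the radial inequality, then so does $\varphi(s)G(x)$, for every analytic function $\varphi$ of new variables $s$.
\end{exm}

The next proposition is the source of the number $m/(m+1)$.

\begin{prop}\label{prop:boot}
Suppose that $G$ satisfies the weak \L ojasiewicz inequality with exponent $\theta$. If $\theta\leq m/(m+1)$, or if $m=1$, then $G$ satisfies the radial inequality.
\end{prop}
\begin{proof}
If $m=1$, then $|G|$ is comparable to $|x|$ along some line, and on this line $|x|^\theta\lesssim\sigma_G(x)\leq\sigma_G(\0)+O(|x|)$. Hence $\sigma_G(\0)>0$, and the conclusion follows.

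Now let $\theta\leq m/(m+1)$, and let $H$ be the homogeneous part of $G$ of degree $m$. There are $\epsilon_0,K,c>0$ such that, on $B_{\epsilon_0}$, we have $|G-H|\leq K|x|^{m+1}$, $|\sigma_G-\sigma_H|\leq K|x|^m$, and
\begin{equation}\label{eq:weakm}
|G|\leq c\big(|x|+|G|^{1/(m+1)}\big)\sigma_G.
\end{equation}
Choose $L\geq\max\{1,2K\}$ so large that $|H|\leq L\epsilon_0$ on the unit sphere, and
$$
L\geq2c(K+1)\big(1+(2L)^{1/(m+1)}\big).
$$

We first prove the radial inequality for $H$. Let $u$ be a unit vector with $H(u)\neq\0$, and put $s:=|H(u)|/L$. Then $|H(su)|=Ls^{m+1}$, and so $\frac L2s^{m+1}\leq|G(su)|\leq2Ls^{m+1}$. By \eqref{eq:weakm}, $\sigma_G(su)\geq(K+1)s^m$. Hence $\sigma_H(su)\geq s^m$, that is, $\sigma_H(u)\geq s$. By homogeneity,
$$
|H(x)|\leq L|x|\,\sigma_H(x)\qquad\text{for all }x.
$$

Let $x\in B_{\epsilon_0}-\{\0\}$. If $|H(x)|\geq2KL|x|^{m+1}$, then
$$
\sigma_G(x)\geq\frac{|H(x)|}{L|x|}-K|x|^m\geq\frac{|H(x)|}{2L|x|}\geq\frac{|G(x)|}{4L|x|}.
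$$
Otherwise $|G(x)|\leq3KL|x|^{m+1}$, and \eqref{eq:weakm} itself gives $|G(x)|\lesssim|x|\sigma_G(x)$.
\end{proof}

\section{Milnor's Conditions and the Polar Inequality}\label{sec:polar}

Let $Z$ be the set of $x\notin X$ at which $x,\nabla g_1(x),\dots,\nabla g_k(x)$ are linearly dependent. {\it Milnor's condition (a)} says that $G$ is a submersion outside $X$, near $\0$. {\it Milnor's condition (b)} says that $X\cap\overline Z\subseteq\{\0\}$ near $\0$. When both hold, and $0<\delta\ll\epsilon\ll1$, the map $G:B_\epsilon\cap G^{-1}(S_\delta)\to S_\delta$ is a proper, stratified submersion. The Milnor fibration inside a ball then exists, and is independent of $\epsilon$ and $\delta$ \cite[Theorem 4.4]{massey}.

In this section, $\rho$ denotes one of the functions
$$
r(x):=|x|^2,\qquad\rho_N(x):=|x|^{2N}+|G(x)|^2\quad(N=1,2,\dots).
$$
Assume (a). A point $x\notin X$ near $\0$ lies in $Z$ if and only if
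$$
\nabla\rho(x)=A(x)\,b
$$
for some $b\in\R^k$. The vector $b=b(x)=(A^tA)^{-1}A^t\nabla\rho$ is then unique.

\begin{defn}
We say that $G$ satisfies the {\bf polar inequality for $\rho$} if (a) holds and there is a $c>0$ such that $|b|\,|G|\leq c\rho$ on $Z$, near $\0$.
\end{defn}

For $\rho=r$, this says precisely that, near $\0$,
\begin{equation}\label{eq:polar}
|G(x)|\lesssim|x|\,|A(x)a|\qquad\text{whenever }|a|=1\text{ and }A(x)a\in\R x.
\end{equation}

\begin{prop}\label{prop:topolar}
The radial inequality implies the polar inequality for $r$. The weak \L ojasiewicz inequality with exponent $\theta$ implies the polar inequality for $\rho_N$, for all $N\geq1/(1-\theta)$.
\end{prop}
\begin{proof}
The first statement follows from \eqref{eq:polar}. The weak inequality implies (a), and gives $|G|\lesssim\rho_N^{1/2N}\sigma_G$. On $Z$, we have $A(b-2G)=2N|x|^{2N-2}x$, so that
\begin{equation}\label{eq:b}
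|b-2G|\leq2N|x|^{2N-1}/\sigma_G.
\end{equation}
Therefore $|b||G|\lesssim|G|^2+|x|^{2N-1}\rho_N^{1/2N}\lesssim\rho_N$.
\end{proof}

In place of a Thom stratification, we use the following length estimate.

\begin{lem}\label{lem:b}
The polar inequality for $\rho$ implies Milnor's condition (b).
\end{lem}
\begin{proof}
Work in a small closed ball on which the polar inequality holds, so that all sets below are globally subanalytic. Suppose that (b) fails. Then $\rho(X\cap\overline Z)$ contains an interval $(0,\eta]$. Thus $(0,\eta]\times\{0\}$ lies in the closure of
$$
D:=\big\{(\rho(x),|G(x)|)\ \big|\ x\in Z\big\}\subseteq\R\times(0,\infty).
$$
The boundary $\Gamma$ of $D$ in the open half-plane has dimension at most one, so its closure meets $\R\times\{0\}$ in a finite set. Decrease $\eta$ so that $\overline\Gamma$ misses $(0,\eta]\times\{0\}$. Given $s_0\in(0,\eta)$, the rectangle $[s_0,\eta]\times(0,\delta]$ misses $\Gamma$ for small $\delta$. As it is connected and meets $D$, it is contained in $D$.

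By definable choice, there is a globally subanalytic map $x:D\to Z$ with $\rho(x(s,\delta))=s$ and $|G(x(s,\delta))|=\delta$. Put $u_\delta(s):=\Phi(x(s,\delta))$. By cell decomposition, there is an $L$, independent of $\delta$, such that the domain of $u_\delta$ is a union of finitely many points and at most $L$ open intervals, on each of which $x(\cdot,\delta)$ is $C^1$ and every coordinate of $u_\delta$ is monotone. Hence $\int|u_\delta'|\,ds\leq2kL$.

On the other hand, differentiating $\rho(x(s,\delta))=s$ gives
$$
1=Ab\cdot\frac{\partial x}{\partial s}=b\cdot\delta\,u_\delta'(s)\leq cs\,|u_\delta'(s)|.
$$
Integrating over $[s_0,\eta]$, for small $\delta$, we obtain $\log(\eta/s_0)\leq2ckL$. This is false for small $s_0$.
\end{proof}

\begin{lem}\label{lem:sign}
The polar inequality for $\rho$ implies that there is a $c'>0$ such that $b\cdot G\geq c'\rho$ on $Z$, near $\0$.
\end{lem}
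\begin{proof}
If not, apply curve selection at $(\0,0)$ to the set $\{(x,s)\mid x\in Z,\ b\cdot G<s\rho\}$. We obtain an analytic arc $\gamma$, with $\gamma(0)=\0$ and $\gamma(t)\in Z$ for $t>0$, along which $\limsup_{t\to0}b\cdot G/\rho\leq0$.

Let $p,q\geq1$ be the orders of $\rho\circ\gamma$ and $G\circ\gamma$. From $t(\rho\circ\gamma)'=b\cdot t(G\circ\gamma)'$, we find
$$
\big(p+o(1)\big)\rho=q\,b\cdot G+o\big(|b||G|\big)=q\,b\cdot G+o(\rho).
$$
Thus $b\cdot G/\rho\to p/q>0$, a contradiction.
\end{proof}

The positivity of $b\cdot G$ is the known criterion for the existence of a Milnor vector field; see \cite{art} and \cite{ar}. Given the two lemmas, the next proof is therefore Milnor's inflation argument \cite[\S\S5, 11]{milnor}. We include it since we need it for $\rho_N$ as well as for $r$.

\begin{thm}\label{thm:polar}
Suppose that $G$ satisfies the polar inequality for $\rho$. Then (a) and (b) hold. For all small $\eta>0$, the hypersurface $\Sigma:=\{\rho=\eta\}$ is diffeomorphic to $S^{n-1}$, and $\Phi:\Sigma-X\to S^{k-1}$ is a smooth, locally trivial fibration, equivalent to the Milnor fibration inside a ball.
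\end{thm}
\begin{proof}
Condition (b) is Lemma~\ref{lem:b}. For small $x\neq\0$, the vector $\nabla\rho(x)$ is not a non-positive multiple of $x$; otherwise, curve selection would give an arc from $\0$ along which $\rho$ does not increase. Hence some vector field on a punctured ball increases both $\rho$ and $r$. Its flow carries a very small round sphere diffeomorphically onto $\Sigma$.

By (a), the sets $X_u:=\Phi^{-1}(u)$ are manifolds. The normal space of $X_u$ at $x$ is $A(G(x)^\perp)$, and $d|G|\neq0$ on $T_xX_u$. Suppose that $d\rho=-\mu\,d|G|$ on $T_xX_u$, with $\mu\geq0$. Then $\nabla\rho=A(a-\mu u)$ for some $a\perp G(x)$, so that $x\in Z$ and $b\cdot G\leq0$. Lemma~\ref{lem:sign} excludes this. Thus $d\rho$ and $d|G|$ are both positive on some vector of $T_xX_u$. A partition of unity yields a smooth vector field outside $X$ which preserves $\Phi$, and along which $\rho$ and $|G|$ have positive derivatives.

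The set $\{\rho\leq\eta,\ |G|\geq\delta\}$ is compact. A trajectory in it therefore leaves it forwards through $\{\rho=\eta\}$, and backwards through $\{|G|=\delta\}$, transversally and in finite time. This gives a $\Phi$-preserving diffeomorphism
$$
T:=\{\rho<\eta,\ |G|=\delta\}\ \longrightarrow\ \Sigma\cap\{|G|>\delta\}.
$$

Write $\eta=\epsilon^2$ if $\rho=r$, and $\eta=\epsilon^{2N}$ if $\rho=\rho_N$. Using (b), take $\delta$ so small that $Z$ has no point with $\epsilon/2\leq|x|\leq\epsilon$ and $|G|\leq2\delta$. If $\rho=\rho_N$, require also that $4\delta^2\leq\eta-(\epsilon/2)^{2N}$. Then $T=\ob_{\epsilon'}\cap G^{-1}(S_\delta)$ for some $\epsilon'\in[\epsilon/2,\epsilon]$, and $T$ is the total space of the Milnor fibration inside a ball.

Moreover, $G$ is a proper submersion from $\Sigma\cap\{0<|G|<2\delta\}$ to $\ob_{2\delta}-\{\0\}$. Lifting the radial vector field identifies this set with $(\Sigma\cap\{|G|=\delta\})\times(0,2\delta)$, in such a way that $|G|$ is the second coordinate and $\Phi$ depends only on the first. A diffeomorphism $(\delta,2\delta)\to(0,2\delta)$ which is the identity near $2\delta$ now gives a $\Phi$-preserving diffeomorphism from $\Sigma\cap\{|G|>\delta\}$ onto $\Sigma-X$.
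\end{proof}

\section{\L-maps Without a Fibration on the Sphere}\label{sec:examples}

A point $x\in S_\epsilon-X$ is a critical point of $\Phi|_{S_\epsilon-X}$ if and only if
\begin{equation}\label{eq:crit}
a\cdot G(x)=0\quad\text{and}\quad A(x)a\in\R x,\qquad\text{for some }a\neq\0.
\end{equation}
We begin with a small example which shows the mechanism.

\begin{exm}\label{exm:cubic}
For $z=(x,y,u,v)\in\R^4$, let
$$
G(z):=\big(xy+u|z|^2,\ \ y^2+6x^3+v|z|^2\big).
$$
The derivatives in $u$ and $v$ show that $\sigma_G\geq|z|^2$. For $H=(xy,y^2)$, we have $\sigma_H\leq\sigma_G+O(|z|^2)\lesssim\sigma_G$, and the Jacobian determinant of $H$ gives $y^2\lesssim|z|\sigma_H\lesssim\sigma_G^{3/2}$. Hence $|G|\lesssim|z||y|+|z|^3\lesssim\sigma_G^{5/4}$, and $G$ is \L-analytic with exponent $4/5$.

For $a=(-t,1)$, condition \eqref{eq:crit} says that $g_2=tg_1$ and that, for some $\kappa$,
$$
\big(18x^2-ty,\ 2y-tx,\ -t|z|^2,\ |z|^2\big)=\kappa z.
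$$
Substitute $z=(t^2\alpha,\,t^3\beta,\,-t^3s\alpha,\,t^2s\alpha)$ and $\kappa=t^2K$. The third coordinate equation then follows from the fourth. After dividing by powers of $t$, the remaining equations become, at $t=0$,
$$
2\beta=\alpha,\quad Ks\alpha=\alpha^2(1+s^2),\quad\beta^2-\alpha\beta+\alpha^3(6+s+s^3)=0,\quad18\alpha^2-\beta=K\alpha.
$$
For $\alpha,s>0$, solving successively for $\beta$, $K$ and $\alpha$ leaves $2s^3+3s+1/s=6$, of which $s=1$ is a simple root. So $(\alpha,\beta,s,K)=(\frac1{32},\frac1{64},1,\frac1{16})$ is a non-degenerate solution, and it persists for small $t$. Along the resulting arc, $g_1=\frac7{16}\alpha^2t^5+\cdots\neq0$. Thus $G/|G|$ has a critical point on every small sphere.
\end{exm}

\begin{rem}
Section 4.2 of the arXiv version of \cite{ar} asserts that a map with an isolated critical value is $d$-regular if its components have equal multiplicities. Example~\ref{exm:cubic} shows that a further hypothesis is needed there. Indeed, a generic linear change of the target makes the multiplicities equal, and does not affect \eqref{eq:crit}.
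\end{rem}

To approach the exponent $m/(m+1)$, we replace $(xy,y^2)$ by a longer chain of quadratic forms. Fix integers $j,\ell\geq2$. Choose symmetric $d\times d$ matrices $C_2,\dots,C_\ell$ which anticommute and have square $I$, and a unit vector $v$ with $C_2v=v$. For $\ell=2$, take $d=1$ and $C_2=1$. To pass from $\ell$ to $\ell+1$, replace each $C$ by $\left(\begin{smallmatrix}C&0\\0&-C\end{smallmatrix}\right)$ and adjoin $\left(\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right)$.

For $x=(x_0,\dots,x_{j-1})\in(\R^d)^j$, define $H=(H_1,\dots,H_\ell)$ by
$$
H_1:=\sum_{i=0}^{j-1}x_i\cdot x_{j-1-i},\qquad H_l:=\sum_{i=1}^{j-1}C_lx_i\cdot x_{j-i}\quad(2\leq l\leq\ell).
$$

\begin{lem}\label{lem:chain}
We have $|H(x)|\lesssim|x|^{1+1/j}\sigma_H(x)^{1-1/j}$.
\end{lem}
\begin{proof}
By homogeneity, assume that $|x|=1$, so that $E:=\sigma_H(x)$ is bounded. Let $a=(a_1,a')$ be a unit vector with $|\nabla(a\cdot H)(x)|=E$, and let $C:=\sum_{l\geq2}a_lC_l$. Then $C^tC=|a'|^2I$. Put $x_j:=\0$. The gradient with respect to $x_{j-1-i}$ gives
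$$
|a_1x_i+Cx_{i+1}|\leq E\qquad(0\leq i\leq j-1).
$$
By downward induction, $|a_1|^{j-i}|x_i|\leq(j-i)E$, and so $|a_1|\lesssim E^{1/j}$. If $|a_1|\geq1/2$, then $E$ is bounded away from zero, and we are done. Otherwise $|x_{i+1}|\leq2(|a_1||x_i|+E)$, and upward induction gives $|x_i|\lesssim E^{i/j}$. Each term of $H$ pairs $x_i$ with $x_{i'}$, where $i+i'\geq j-1$. Hence $|H|\lesssim E^{1-1/j}$.
\end{proof}

\begin{thm}\label{thm:sharp}
Let $m,k,j\geq2$. For some $n>k$, there is an analytic germ $G:(\R^n,\0)\to(\R^k,\0)$ of multiplicity $m$ such that:
\begin{enumerate}
\item near $\0$, we have $|z|^m\lesssim\sigma_G(z)$ and $|G(z)|\lesssim|z|^{1-1/j}\sigma_G(z)$;
\item for every small $\epsilon>0$, there is a $u\in S^{k-1}$ such that the restriction of $|z|^2$ to $X_u=\Phi^{-1}(u)$ has a non-degenerate critical point on $S_\epsilon$.
\end{enumerate}
Consequently, $G$ has an isolated critical point and is \L-analytic with exponent $m/(m+1-1/j)$, and $\Phi:S_\epsilon-X\to S^{k-1}$ is not topologically locally trivial for any small $\epsilon$.
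\end{thm}

\begin{proof}
{\it Step 1: the map.} Take $H$ as above, with $\ell=k$ if $m=2$, and with $\ell=2$, $d=1$ if $m\geq3$. We regard $\R^\ell$ as the span of the first $\ell$ basis vectors of $\R^k$, but $\sigma_H$ will always refer to $H$ as a map into $\R^\ell$. Write $x_i=\xi_iv+y_i$, with $y_i\perp v$. In $\xi$-space, consider the curve
$$
\gamma(t):=(t^j,t^{j+1},\dots,t^{2j-1}).
$$
Every convergent power series divisible by $t^j$ can be written $\sum_{i=0}^{j-1}t^{j+i}\varphi_i(t^j)$. It is therefore the composition with $\gamma$ of an analytic function which vanishes at $\0$, namely $\sum\xi_i\varphi_i(\xi_0)$.

Let $\varphi(\xi)$ be obtained in this way from $t^j(1-t^2-t^4-\dots-t^{2j-2})^{1/2}$, and put
$$
R_0(\xi):=\varphi(\xi)^2+\xi_1^2+\dots+\xi_{j-1}^2.
$$
Then $R_0(\gamma(t))=t^{2j}$. As $\partial\varphi/\partial\xi_0(\0)=1$, the Hessian of $R_0$ at $\0$ is positive definite.

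Let $\{q_\alpha(x)\}$ consist of the $m$-th powers of the coordinates of $x$ and, if $m\geq3$, all products of the $(m-3)$-rd power of a coordinate with a $2\times2$ minor of $dH$. Introduce new variables $\lambda_\alpha\in\R^k$ and $w\in\R^k$. Put $z:=(x,\lambda,w)$, $s:=|(\lambda,w)|$ and $p:=\lfloor m/2\rfloor$, and define
$$
G(z):=\xi_0^{m-2}\Big(H(x)+\tfrac12\xi_0\big(\xi_0^2+R_0(\xi)\big)\mathbf e_2\Big)+\sum_\alpha q_\alpha(x)\lambda_\alpha+s^{2p}w.
$$
This map has multiplicity $m$. At the end of Step 4, we shall change the coordinates in the source, which affects neither the multiplicity nor Item 1.

\smallskip

{\it Step 2: the inequalities.} Let $a$ be a unit vector with $|\nabla(a\cdot G)(z)|=\sigma_G(z)$. We have
$$
a\cdot\nabla_w(a\cdot G)=s^{2p}+2ps^{2p-2}(a\cdot w)^2,\qquad\nabla_{\lambda_\alpha}(a\cdot G)=q_\alpha a+O(s^{2p}).
$$
Hence $s^{2p}\leq\sigma_G$, and then $|q_\alpha|\lesssim\sigma_G$. As $2p\leq m$, it follows that $|z|^m\lesssim\sigma_G$.

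We claim that $|x|^{m-2}\sigma_H\lesssim\sigma_G$. If $m=2$, then $G-H$ has order at least $3$, so that $\sigma_H\leq\sigma_G+O(|z|^2)\lesssim\sigma_G$. If $m\geq3$, the vector of minors of $dH$ has length $\|dH\|\,\sigma_H\geq2|x|\sigma_H$, and the claim follows from $|q_\alpha|\lesssim\sigma_G$. Now, by Lemma~\ref{lem:chain},
$$
|x|^{m-2}|H|\lesssim|x|^{1-1/j}\big(|x|^{m-2}\sigma_H\big)^{1-1/j}\big(|x|^m\big)^{1/j}\lesssim|z|^{1-1/j}\sigma_G.
$$
The other terms of $G$ are $\lesssim|x|^{m+1}+s\sum|q_\alpha|+s^{2p+1}\lesssim|z|\sigma_G$. This proves Item 1.

\smallskip

{\it Step 3: an arc of critical points.} Let $V$ be the $\xi$-space, on which $y$, $\lambda$ and $w$ vanish, and regard $\gamma$ as a curve in $V$. Let $P$ and $Q$ be the restrictions of $H_1$ and $H_2$ to $V$. Since $C_2v=v$, we have $H_1=P(\xi)+H_1(y)$ and $H_2=Q(\xi)+H_2(y)$. Anticommutation gives $C_lv\cdot v=0$ for $l\geq3$. Thus $g_3,\dots,g_k$ vanish on $V$. At $\gamma(t)$,
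\begin{equation}\label{eq:PQ}
P=jt^{3j-1},\qquad Q=(j-1)t^{3j},\qquad dQ-t\,dP=-2t^{2j}d\xi_0.
\end{equation}
It follows that $G(\gamma(t))=jt^{j(m+1)-1}(1,t,0,\dots,0)$. Let $t>0$ and $u=u(t):=\Phi(\gamma(t))$. Near $\gamma(t)$, the manifold $X_u$ is given by the independent equations
$$
F_t:=g_2-tg_1=0,\qquad g_3=\dots=g_k=0.
$$

On $V$, we have $F_t=\xi_0^{m-2}E_t$, where $E_t:=Q-tP+\frac12\xi_0(\xi_0^2+R_0)$. At $\gamma(t)$, we find that $E_t=0$ and
$$
dE_t=\big(-2+\tfrac32+\tfrac12\big)t^{2j}d\xi_0+\tfrac12t^jdR_0=\tfrac12t^jdR_0.
$$
The derivatives of $F_t$ in $y$ and $w$ vanish on $V$. So, with $\kappa:=\frac12t^{j(m-1)}$, at $\gamma(t)$ we have
$$
dF_t=\kappa\,dR_0+\sum_\alpha q_\alpha(\gamma(t))\,(\mathbf e_2-t\mathbf e_1)\cdot d\lambda_\alpha.
$$
Each $q_\alpha(\gamma(t))$ is divisible by $t^{jm}$; for those involving minors, use \eqref{eq:PQ} and $dP=O(t^j)$. By Step 1, there are analytic maps $\chi_\alpha(\xi)$ into $\R^k$, vanishing at $\0$, such that
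$$
\kappa\,\chi_\alpha(\gamma(t))=q_\alpha(\gamma(t))(\mathbf e_2-t\mathbf e_1).
$$
For a constant $\tau$, put
$$
R(z):=R_0(\xi)+\sum_\alpha\chi_\alpha(\xi)\cdot\lambda_\alpha+\tau\big(|y|^2+s^2\big).
$$
Then $dF_t=\kappa\,dR$ at $\gamma(t)$. Thus $\gamma(t)$ is a critical point of $R|_{X_u}$, with critical value $t^{2j}$. For large $\tau$, the function $R$ has a non-degenerate minimum at $\0$.

\smallskip

{\it Step 4: non-degeneracy.} Up to the factor $\kappa$, the Hessian of $R|_{X_u}$ at $\gamma(t)$ is the restriction $\mathcal H$ of $\Hess(\kappa R-F_t)$ to $T:=T_{\gamma(t)}X_u$. The subspace $T\cap V$ is the kernel of $d_{\gamma(t)}R_0$ in $V$. As $E_t(\gamma(t))=0$ and $dE_t$ vanishes on this kernel,
$$
\mathcal H|_{T\cap V}=-t^{j(m-2)}\big(\Hess Q+O(t)\big)\big|_{T\cap V}.
$$
The null space of $\Hess Q$ is the $\xi_0$-axis. As $t\to0$, the hyperplane $T\cap V$ of $V$ tends to the orthogonal complement of this axis with respect to $\Hess_\0R_0$. Hence $\mathcal H|_{T\cap V}$ is non-degenerate for small $t>0$.

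Fix one such $t_0$. The form $\mathcal H$ is affine in $\tau$, and the coefficient of $\tau$ is positive semi-definite, with null space $T\cap V$. So, at $t=t_0$, the form $\mathcal H$ is non-degenerate on $T$ for all large $\tau$. Fix such a $\tau$. Degeneracy of $\mathcal H$ is the vanishing of the determinant of $\Hess(\kappa R-F_t)$ bordered by $dF_t,dg_3,\dots,dg_k$. This determinant is analytic in $t$ on a neighborhood of $[0,t_0]$, and is non-zero at $t_0$. It is therefore non-zero for all small $t>0$.

By the analytic Morse lemma, there are coordinates in which $R=|z|^2$. In these coordinates, Item 2 holds, with $\epsilon=t^j$.

\smallskip

{\it Step 5: the consequences.} Item 1 gives $|G|\lesssim\sigma_G^{1+(1-1/j)/m}$, which is the strong inequality with the stated exponent.

By Item 2, the fiber $X_u\cap S_\epsilon$ is locally homeomorphic, at one of its points, to the zero set of a non-degenerate quadratic form. This zero set is either a point, or a cone over a product of two spheres, whose local homology at the vertex has total rank $3$. In neither case is it a manifold of dimension $n-k>0$. But the fiber over a regular value is such a manifold, or is empty. As $S^{k-1}$ is connected, $\Phi|_{S_\epsilon-X}$ is not locally trivial.
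\end{proof}

If we do not ask for a good exponent, there are examples in all dimensions.

\begin{exm}\label{exm:alldim}
For every $n\geq k\geq2$, there is an \L-analytic polynomial map for which $\Phi$ has a critical point on every small sphere. By \eqref{eq:crit}, we may add variables on which the map does not depend, so it suffices to treat $n=k$.

For $(x,y)\in\R\times\R^{k-1}$, constants $\alpha,\beta>0$ and an integer $M>0$, put
$$
G:=\big(x^{12}-x^6|y|^4+|y|^8\big)^M\Big((|y|^4+\alpha x^6)\,x,\ (|y|^4+\beta x^6)\,y\Big).
$$
This is a local diffeomorphism wherever exactly one of $x$ and $y$ vanishes. Elsewhere, we may assume by symmetry that $x>0$. With $\tau:=|y|^4/x^6$, $P:=1-\tau+\tau^2$ and $h:=|(g_2,\dots,g_k)|$, we have
$$
\log g_1=(12M+7)\log x+M\log P+\log(\tau+\alpha),\qquad\log(h/g_1)=\tfrac12\log x+\phi,
$$
where $\phi:=\frac14\log\tau+\log\frac{\tau+\beta}{\tau+\alpha}$. Let a prime denote $d/d\log\tau$. The Jacobian of these two functions with respect to $(\log x,\log\tau)$ is $\frac M2(24\phi'-P'/P)+O(1)$, uniformly in $\tau$.

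Now $P'/P<3$ on $[0,\infty]$, and $P'/P<0$ on $(0,\frac12)$. For $\alpha=9c$ and $\beta=25c$,
$$
\phi'=\frac{(\tau-15c)^2}{4(\tau+9c)(\tau+25c)}.
$$
For small $c$, this exceeds $1/8$ on $[\frac12,\infty]$, and so $24\phi'>P'/P$ on all of $[0,\infty]$. Increase $\beta$ slightly, so that this inequality persists and $\phi'(15c)<0$. Then take $M$ large. The map $G$ is now a local diffeomorphism outside the origin.

Give $x$ weight $2$ and $y$ weight $3$. The components of $G$ have degrees $e:=24M+14$ and $e+1$. At $(s^2x,s^3y)$, where $|(x,y)|=1$ and $s\leq1$, we thus have $|G|\lesssim s^e$ and $\sigma_G\gtrsim s^{e+1}s^{-2}$. So $G$ is \L-analytic.

Finally, along a meridian of $S_\epsilon$ we have $x^2+\tau^{1/2}x^3=\epsilon^2$, whence $|(\log x)'|\leq\epsilon\tau^{1/2}$. As $\phi'$ changes sign, so does $(\log(h/g_1))'$ when $\epsilon$ is small. Where it vanishes, $\Phi|_{S_\epsilon}$ has a critical point.
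\end{exm}

\section{The Main Theorem}\label{sec:main}

We can now assemble the Main Result.

\begin{thm}\label{thm:main}
Suppose that $G$ satisfies the weak \L ojasiewicz inequality with exponent $\theta$.
\begin{enumerate}
\item Conditions (a) and (b) hold. For every integer $N\geq1/(1-\theta)$ and all small $\eta>0$, the set $\{\rho_N=\eta\}$ is a smooth sphere, and $\Phi:\{\rho_N=\eta\}-X\to S^{k-1}$ is a fibration equivalent to the Milnor fibration inside a ball.
\item Suppose also that $G$ satisfies the radial inequality. This is the case if $\theta\leq m/(m+1)$, if $m=1$, or if $G$ has positive \L-weight at $\0$. Then the Milnor fibration on the sphere exists, and is equivalent to the one inside a ball.
\end{enumerate}
\end{thm}
\begin{proof}
The sufficient conditions for the radial inequality are Propositions~\ref{prop:weight} and~\ref{prop:boot}. Now apply Proposition~\ref{prop:topolar} and Theorem~\ref{thm:polar}, with $\rho=\rho_N$ for Item 1 and $\rho=r$ for Item 2.
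\end{proof}

\begin{cor}\label{cor:main}
Fix $m,k\geq2$ and $\theta\in(0,1)$. The following are equivalent:
\begin{enumerate}
\item every map into $\R^k$ of multiplicity $m$ which is \L-analytic with exponent $\theta$ has a Milnor fibration on the sphere;
\item every such map has a Milnor fibration on the sphere which is equivalent to the one inside a ball;
\item $\theta\leq m/(m+1)$.
\end{enumerate}
If the multiplicity is not prescribed, Item 3 is to be replaced by $\theta\leq2/3$.
\end{cor}
\begin{proof}
Item 3 implies Item 2 by Theorem~\ref{thm:main}, and Item 2 implies Item 1. If Item 3 fails, choose $j$ with $m/(m+1-1/j)\leq\theta$; the map of Theorem~\ref{thm:sharp} then contradicts Item 1. For the last statement, recall that $m=1$ imposes no condition on $\theta$.
\end{proof}

The polar inequalities, which were all that we used, cannot be weakened.

\begin{thm}\label{thm:converse}
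Let $G$ be any non-constant real analytic germ.
\begin{enumerate}
\item $G$ satisfies (a) and (b) if and only if it satisfies the polar inequality for some $\rho_N$.
\item $G$ satisfies the polar inequality for $r$ if and only if, for every $C^1$ diffeomorphism germ $\psi$ of $(\R^k,\0)$, the map $\psi\circ G/|\psi\circ G|$ is a submersion on $S_\epsilon-X$ for all small $\epsilon$.
\end{enumerate}
\end{thm}
\begin{proof}
One direction of Item 1 is Lemma~\ref{lem:b}. Assume (a) and (b). \L ojasiewicz's inequality gives an $L$ such that $|G|^L\lesssim\sigma_G$ near $\0$, and $|x|^L\lesssim|G|$ on $\overline Z$ near $\0$. If $2N-1\geq L(L+1)$, then \eqref{eq:b} gives $|b|\lesssim|G|$ on $Z$. Hence $|b||G|\lesssim\rho_N$.

For Item 2, put $y=G(x)$. By \eqref{eq:crit}, the point $x\notin X$ is critical for $\psi\circ G/|\psi\circ G|$ on its sphere if and only if
\begin{equation}\label{eq:critpsi}
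a\cdot(d_y\psi)^{-1}\psi(y)=0\quad\text{and}\quad A(x)a\in\R x,\qquad\text{for some }a\neq\0.
\end{equation}
Assume the polar inequality. Then \eqref{eq:critpsi} forces $x$ to lie in $Z$, and $a$ to be a multiple of $b$. Lemma~\ref{lem:sign} gives $b\cdot y\geq(c'/c)|b||y|$, whereas $(d_y\psi)^{-1}\psi(y)=y+o(|y|)$. So \eqref{eq:critpsi} has no solutions near $\0$.

Conversely, suppose that \eqref{eq:polar} fails. Curve selection gives analytic arcs $\gamma(t)$ and $a(t)$, with $\gamma(0)=\0$ and $|a|=1$, such that for $t>0$
$$
y:=G\circ\gamma\neq\0,\qquad Aa\in\R\gamma,\qquad|\gamma|\,|Aa|=o(|y|).
$$
Then $a\cdot ty'=Aa\cdot t\gamma'=o(|y|)$, and so $a\cdot y=o(|y|)$. The vector
$$
v:=\frac{y-(a\cdot y)a}{1-(a\cdot y)^2/|y|^2}
$$
satisfies $a\cdot v=0$, $y\cdot v=|y|^2$ and $y-v=o(|y|)$. As a function of $s=|y(t)|$, the difference $y-v$ is thus a convergent Puiseux series $\sum_{\nu>1}c_\nu s^\nu$. Put
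$$
\chi(s):=\sum_{\nu>1}\frac{c_\nu}{\nu-1}s^\nu,\qquad\psi(Y):=Y+\chi(|Y|).
$$
Then $\psi$ is $C^1$, and $d_\0\psi=I$. Since $s\chi'-\chi=y-v$, along the arc we have
$$
d_y\psi(v)=v+s\chi'(s)=y+\chi(s)=\psi(y).
$$
Hence \eqref{eq:critpsi} holds at $\gamma(t)$ for all small $t>0$.
\end{proof}

In particular, by Theorem~\ref{thm:polar}, a map which is $d$-regular in all $C^1$ coordinates on the target automatically satisfies (a) and (b), and its two Milnor fibrations are equivalent.

\section{Comments and Questions}\label{sec:comments}

\begin{rem}
The term $|x|$ in the weak inequality cannot be replaced by $|x|^\alpha$ for any $\alpha<1$. Take $G$ from Theorem~\ref{thm:sharp}, and let $\widetilde G(z,s):=sG(z)$, with $s\in\R$. As $\sigma_{\widetilde G}\geq|s|\sigma_G$, we have $|\widetilde G|\lesssim|z|^{1-1/j}\sigma_{\widetilde G}$.

In the half-space $s>0$, the fiber of $\widetilde G$ over $\delta u$ is a graph over $X_u$, on which the squared distance to the origin is $|z|^2+\delta^2/|G(z)|^2$. A non-degenerate critical point $z_0$ of $|z|^2$ on $X_u$ persists for small $\delta$. Thus $(z_0,0)$ lies in the set $X\cap\overline Z$ of $\widetilde G$, and condition (b) fails.
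\end{rem}

\begin{rem}
Let $k=2$, $G=(g,h)$ and $\omega:=g\nabla h-h\nabla g$. Massey's {\it condition (c)} \cite[Definition 6.4]{massey} asks that
$$
|\omega|^2\big(x\cdot\nabla|G|^2\big)-\big(\nabla|G|^2\cdot\omega\big)(x\cdot\omega)>0
$$
on $Z$, near $\0$. If $x=\alpha\nabla|G|^2+\beta\omega$, the left-hand side is $\alpha$ times a positive Gram determinant. For $\rho=r$, we have $b\cdot G=4\alpha|G|^2$. So, by Lemma~\ref{lem:sign}, the radial inequality implies (c).

This answers all three parts of \cite[Question 6.5]{massey}. The answer is ``no'' for general \L-analytic maps, and ``yes'' for maps of positive \L-weight, whether or not one assumes that the gradients are comparable. By Theorem~\ref{thm:main}, the maps of Section~\ref{sec:examples} are \L-analytic without having positive \L-weight, which answers \cite[Question 6.1]{massey}.
\end{rem}

Massey also asks whether a composition of \L-analytic maps is \L-analytic \cite[Question 6.2]{massey}. The maps of Section~\ref{sec:examples} fail the radial inequality, so the following shows that the answer is ``no''.

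\begin{prop}
Let $G$ be \L-analytic at $\0$. Then $G\circ H$ is \L-analytic at $\0$ for every \L-analytic germ $H$ with values in $(\R^n,\0)$ if and only if $G$ satisfies the radial inequality.
\end{prop}
\begin{proof}
Let $\theta$ and $\theta'$ be exponents for $G$ and $H$, and put $\beta:=(1-\theta)(1-\theta')$. The radial and strong inequalities together give $|G(y)|^{1-\beta}\lesssim|y|^{\theta'}\sigma_G(y)$. Setting $y=H(x)$, we obtain $|G\circ H|^{1-\beta}\lesssim\sigma_H\cdot(\sigma_G\circ H)\leq\sigma_{G\circ H}$.

For the converse, use the \L-analytic maps $H(x)=|x|^{p-1}x$, with $p$ odd. As $\|dH\|\leq p|x|^{p-1}$, the hypothesis gives $|G(y)|\lesssim|y|^{1-1/p}\sigma_G(y)$ near $\0$, for each $p$. If the radial inequality failed, then along some analytic arc from $\0$ we would have $|y|\sigma_G/|G|\lesssim|y|^\mu$, with $\mu>0$. This is impossible once $1/p<\mu$.
\end{proof}

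Following \cite{ruas}, one may regard $\{a\cdot G\}_{|a|=1}$ as a family of functions. The strong inequality is then reminiscent of constancy of the Milnor number, and the radial inequality of the Whitney conditions. From this point of view, the maps of Section~\ref{sec:examples} are real counterparts of the example of Brian\c con and Speder \cite{bs}.

In Theorem~\ref{thm:sharp}, the dimension of the source grows as the exponent approaches $m/(m+1)$. We have not determined what happens in a fixed dimension.

\begin{ques}
For fixed $n\geq k\geq2$, what is the infimum of the exponents of the \L-analytic maps from $\R^n$ to $\R^k$ which have no Milnor fibration on the sphere?
\end{ques}

By Corollary~\ref{cor:main} and Example~\ref{exm:alldim}, it lies in $[2/3,1)$. By Theorem~\ref{thm:sharp}, it tends to $2/3$ as $n\to\infty$.

\end{document}
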